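# A short proof of Cantor spectrum for the non-critical almost Mathieu operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puig proved that the almost Mathieu operator has Cantor spectrum when the frequency is Diophantine and the coupling is $b\ne0,\pm2$. We give an elementary, self-contained proof that works for every irrational frequency. We construct one auxiliary measure $\mu$ and show that an interval inside the spectrum would have both positive and zero $\mu$-measure.

## 1. Introduction

The almost Mathieu operator acts on $\ell^2(\mathbb Z)$ by
$$(H_xu)(n)=u(n+1)+u(n-1)+b\cos(x+2\pi\omega n)\,u(n).$$

**Theorem 1.** *If $\omega$ is irrational and $b\neq0,\pm2$, then the spectrum of $H_x$ is a Cantor set.*

For Diophantine $\omega$ this is the main theorem of Puig [P].

### Known proofs

- Puig's proof rests on Jitomirskaya's localization theorem [J], a small-divisor equation and an averaging argument.
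- Avila and Jitomirskaya [AJ] covered all irrational $\omega$ and all $b\ne0$. They use localization, Kotani theory, rational approximation and the Bourgain–Jitomirskaya formula [BJ] for the Lyapunov exponent on the spectrum.
- Ge, Jitomirskaya and You [GJY] treat all frequencies at once, for a larger class of potentials. They use Avila's global theory, Kotani theory and a quantitative form of Puig's argument.
- Avila, You and Zhou [AYZ] use almost reducibility to open every gap when $b\neq0,\pm2$.
- The simplest proof I know is due to Borgnia and Faust [BF], who open every gap for all $b\ne0$. They prove a short monotonicity formula for the heights of the gaps and then continue each gap in the coupling. Their written proof imports three results: the opening of each gap at small coupling [HKS], the Thouless formula at real energies, and the formula of [BJ]. In [BJ] that formula is obtained from large deviation estimates and the avalanche principle.

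### What is new

The statement of Theorem 1 is known. The proof, given in full in §§2–6, is to my knowledge new. It works at one fixed coupling and uses none of the results above. It involves no localization, small divisors, Kotani theory, gap labels, perturbation theory or Lyapunov exponents at real energies. Its tools are the spectral theorem, Dirichlet's approximation theorem, equidistribution, Bernstein's inequality and the sub-mean value inequality.

The proof has three steps.

1. The Fourier modes $|k|\le n$ of the Green function $x\mapsto G_x(0,n)$, suitably normalized, form a resolvent vector $(T-z)^{-1}e$ of an explicit self-adjoint operator $T$. Let $\mu$ be the spectral measure of $e$.
2. An open interval with positive density of states has positive $\mu$-measure. Otherwise a logarithmic potential would satisfy the mean value inequality in the wrong direction.
3. If $|b|>2$, an open interval inside the spectrum has positive density of states but zero $\mu$-measure.

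Puig also proved a perturbative complement: all gaps are open when $|b|$ is small or large. The appendix, which is not needed for Theorem 1, recovers this as well. It follows the scheme of [BF], with short proofs in place of the imported results.

### Borrowed ideas

The two difference equations in step 1 go back to Riedel [R]. The cancellation on the diagonals is the "magnetic balance" of [BF, §2]; we reprove it and read it as a resolvent identity. Seeking a contradiction by analytic continuation across a hypothetical interval comes from [AJ]. We also use Herman's observation on leading coefficients [H], the tent cutoffs of [AMS], and a decay estimate in the style of [DT].

## 2. Preliminaries

Put $\alpha=2\pi\omega$ and $\lambda=b/2$. Integrals $\int\cdots dx$ are normalized averages over $\mathbb T=\mathbb R/2\pi\mathbb Z$.

The shift conjugates $H_x$ to $H_{x+\alpha}$, and $\|H_x-H_y\|\le2|\lambda||x-y|$. Hence the spectrum $\Sigma=\Sigma_\lambda$ does not depend on $x$. Replacing $x$ by $x+\pi$, we may assume $\lambda>0$.

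For non-real $z$ write $\varepsilon=|\operatorname{Im}z|$ and $G_x=(H_x-z)^{-1}$. This is a symmetric matrix of norm at most $1/\varepsilon$. The *density of states* is the probability measure $N$ defined by $\int f\,dN=\int f(H_x)(0,0)\,dx$. Set
$$L(z)=\int\log|z-t|\,dN(t),\qquad F(z)=\int\frac{dN(t)}{t-z}=\int G_x(0,0)\,dx .$$
Then
$$|\operatorname{Im}F(z)|=\varepsilon\int\|G_x\delta_0\|^2dx>0. \tag{1}$$

Let $P_m(x)=\det(z-H_x|_{[1,m]})$, with $P_0=1$ and $P_{-1}=0$. The sequence $u(n)=P_{n-1}(x)$ solves $H_xu=zu$ at the sites $n\ge1$, with $u(0)=0$ and $u(1)=1$. As a function of $x$, $P_m$ is a trigonometric polynomial of degree $m$ whose leading coefficient has modulus $\lambda^m$. Thus
$$\|P_m\|_\infty\ge\lambda^m. \tag{2}$$

Call $q\geq2$ *good* if $|\omega-p/q|<q^{-2}$ for some $p$ coprime to $q$. By Dirichlet's theorem there are infinitely many good $q$. For such $q$ and $0\le a<q$, let $\Gamma_a$ be the arc of length $2\pi/q$ centred at $2\pi ap/q$. These arcs tile $\mathbb T$, and
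$$|x-a\alpha|\le3\pi/q\qquad(x\in\Gamma_a), \tag{3}$$
with distance measured in $\mathbb T$.

The letter $C$ denotes positive constants independent of $q$, $\varepsilon$ and $x$.

**Lemma 2.** *Let $z$ be non-real.*

(a) *$m^{-1}\log|P_m(x)|\to L(z)$ as $m\to\infty$, uniformly in $x$.*

(b) *For $n\ge0$, $\;G_x(0,0)=P_n(x)G_x(0,n)-P_{n-1}(x)G_x(0,n+1)$.*

(c) *For integers $a,m\ge0$, $\;\sum_{n>a+m}|G_x(0,n)|^2\le\varepsilon^{-4}|P_m(x+a\alpha)|^{-2}$.*

(d) *If $q$ is good and $0\le m\le q/20$, then $\sum_{n\ge2q}|G_x(0,n)|^2\le4\varepsilon^{-4}\|P_m\|_\infty^{-2}$ for every $x$.*

*Proof.* (a) For a polynomial $f$,
$$\operatorname{tr}f(H_x|_{[1,m]})=\sum_{j=1}^mf(H_{x+j\alpha})(0,0)+O(1).$$
By equidistribution, $m^{-1}$ times this trace tends to $\int f\,dN$ uniformly in $x$. By Weierstrass approximation the same holds for $f(t)=\log|z-t|$.

(b) The right side is the Wronskian of two solutions, so it equals its value at $n=0$.

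(c) Let $G^+$ be the resolvent of the restriction of $H_x$ to $\{n>a\}$. Restricting the equation for $G_x(0,\cdot)$ to this half-line gives
$$G_x(0,n)=-G_x(0,a)\,G^+(a+1,n)\qquad(n>a).$$
The sequence $j\mapsto G^+(j,n)$, extended by $0$ at $j=a$, solves the eigenvalue equation at the sites $a<j<n$. So for $n>a+m$ we have $G^+(a+m+1,n)=P_m(x+a\alpha)\,G^+(a+1,n)$. Therefore
$$P_m(x+a\alpha)\,G_x(0,n)=-G_x(0,a)\,G^+(a+m+1,n).$$
Take squared moduli and sum over $n$, using $\|G_x\|,\|G^+\|\le1/\varepsilon$.

(d) By (3), some point $x+a\alpha$ with $0\le a<q$ lies within $3\pi/q$ of a maximum point of $|P_m|$. Bernstein's inequality $\|P_m'\|_\infty\le m\|P_m\|_\infty$ gives $|P_m(x+a\alpha)|\ge\frac12\|P_m\|_\infty$, since $3\pi/20<1/2$. Now apply (c), noting that $a+m<2q$. ∎

## 3. The measure $\mu$

For a square-integrable family of vectors $u_x\in\ell^2(\mathbb Z)$, put
$$\hat u(n,k)=\int u_{x-n\alpha/2}(n)\,e^{-ikx}dx.$$
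This map is unitary onto $\ell^2(\mathbb Z^2)$. With $\zeta=e^{i\alpha/2}$, it turns the family $(H_x)$ into the operator
$$(\mathcal H_\lambda v)(n,k)=\zeta^kv(n+1,k)+\zeta^{-k}v(n-1,k)+\lambda\zeta^{n}v(n,k-1)+\lambda\zeta^{-n}v(n,k+1),$$
which therefore has spectrum $\Sigma_\lambda$. The quarter turn $(Rv)(n,k)=v(k,-n)$ gives Aubry duality:
$$\mathcal H_\lambda R=\lambda R\,\mathcal H_{1/\lambda},\qquad\text{so}\qquad\Sigma_\lambda=\lambda\Sigma_{1/\lambda}. \tag{4}$$

Let $c$ be the transform of the family $G_x\delta_0$:
$$c(n,k)=\int G_{x-n\alpha/2}(0,n)\,e^{-ikx}dx .$$
Up to factors of modulus one, the $c(n,k)$ are the Fourier coefficients of $x\mapsto G_x(0,n)$. We have $c(0,0)=F(z)$ and
$$\mathcal H_\lambda c=zc+\delta_{(0,0)}. \tag{5}$$

Consider the sector
$$S=\{(n,k):n\ge1,\ |k|\le n\}.$$
Let $\rho=\frac12$ on its edges $|k|=n$, and $\rho=1$ on the rest of $S$. Let $J$ be the real symmetric matrix indexed by $S$ with entries

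- $\cos(k\alpha/2)$ between $(n,k)$ and $(n+1,k)$,
- $\lambda\cos(n\alpha/2)$ between $(n,k)$ and $(n,k+1)$,

and all other entries zero. Then $T=\rho^{-1/2}J\rho^{-1/2}$ is bounded and self-adjoint on $\ell^2(S)$. Let $\mu$ be its spectral measure at $e=\delta_{(1,0)}$, and put
$$w(z)=(T-z)^{-1}e .$$

**Lemma 3.** *For non-real $z$, $\;w(z)=-\rho^{1/2}\,c|_S\,/F(z)$.*

*Proof.* The reflection $j\mapsto n-j$ conjugates $H_{x-n\alpha/2}$ to $H_{-x-n\alpha/2}$ and exchanges the sites $0$ and $n$. Hence $c(n,-k)=c(n,k)$. Replacing $k$ by $-k$ shows that (5) also holds with $\zeta^{-1}$ in place of $\zeta$.

We claim that
$$J(c|_S)+F(z)\,e=z\rho\,c|_S. \tag{6}$$
At points with $|k|<n$, this is the average of the two versions of (5). The term $F(z)e$ accounts for the neighbour $(0,0)$ of $(1,0)$.

At an edge point $(n,n)$, group the neighbours inside and outside $S$:
$$A=c(n+1,n)+\lambda c(n,n-1),\qquad B=c(n-1,n)+\lambda c(n,n+1).$$
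The two versions of (5) read
$$\zeta^nA+\zeta^{-n}B=z\,c(n,n)=\zeta^{-n}A+\zeta^nB .$$
Since $\zeta^{2n}\ne1$, we get $A=B$. Thus $\cos(n\alpha/2)A=\frac12z\,c(n,n)$, which is (6) at $(n,n)$. The other edge follows by evenness in $k$.

Multiplying (6) by $\rho^{-1/2}$ gives $(T-z)\rho^{1/2}c|_S=-F(z)e$. ∎

## 4. The measure $\mu$ charges every interval that $N$ charges

**Proposition 4.** *If $I$ is an open interval with $N(I)>0$, then $\mu(I)>0$.*

*Proof.* Let $r_n(z)$ be the norm of the restriction of $w(z)$ to the finite set $\{(j,k)\in S: j=n\text{ or }n+1\}$. We first show that
$$\lim_{n\to\infty}\tfrac1n\log r_n(z)=-L(z)\qquad(z\notin\mathbb R). \tag{7}$$

Lemma 3, Parseval's identity and Lemma 2(c) with $a=0$, $m=n-1$ give
$$|F|\,r_n\le\varepsilon^{-2}\max_x|P_{n-1}(x)|^{-1}.$$
For the opposite bound, integrate Lemma 2(b) over $x$. Since $P_n$ and $P_{n-1}$ have degree at most $n$, only the Fourier modes $|k|\le n$ of $G_x(0,n)$ and $G_x(0,n+1)$ contribute, and these modes lie in $S$. Cauchy–Schwarz and Lemma 3 give
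$$|F|\le\sqrt2\,|F|\,r_n\,\big(\|P_n\|_\infty+\|P_{n-1}\|_\infty\big).$$
Now (7) follows from Lemma 2(a).

Suppose that $\mu(I)=0$. By the spectral theorem, $w$ extends holomorphically to $(\mathbb C\setminus\mathbb R)\cup I$. Choose $t_1<t_2$ in $I$ with $N((t_1,t_2))>0$. Let $D$ be a disc with non-real centre $z_0$ and radius $r$ whose boundary passes through $t_1$ and $t_2$.

The functions $\frac1n\log r_n$ are subharmonic near $\overline D$. They are uniformly bounded above on $\overline D$, because $r_n\le\|w\|$. The sub-mean value inequality, Fatou's lemma and (7) give
$$L(z_0)\ge\operatorname*{mean}_{\partial D}L .$$
On the other hand, since $N((t_1,t_2))>0$,
$$\operatorname*{mean}_{\partial D}L=\int\log\max(r,|z_0-t|)\,dN(t)>\int\log|z_0-t|\,dN(t)=L(z_0).$$
This is a contradiction. ∎

## 5. The measure $\mu$ charges no open interval inside the spectrum

**Lemma 5.** *Let $I\subset\Sigma$ be a nonempty open interval. Then $N(I)>0$, and $\operatorname{Im}F(E+i\varepsilon)\ge1/C$ uniformly for $E\in I$ and $0<\varepsilon\le|I|/2$.*

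*Proof.* Let $E\in\Sigma$ and let $\ell\ge2$ be an integer. We first find a phase $y$ and a unit vector $\psi$ with
$$\operatorname{supp}\psi\subset[0,\ell-1],\qquad\|(H_y-E)\psi\|\le12/\ell. \tag{8}$$
Take a unit vector $u$ with $\|(H_0-E)u\|\le1/\ell$. Let $\chi(n)=\max(0,\min(n,\ell-n))$ and $\chi_j=\chi(\cdot-j)$. Then
$$\sum_j\|\chi_ju\|^2=\|\chi\|_2^2\ge\ell^3/16,\qquad\sum_j\|[H_0,\chi_j]u\|^2\le4\sum_n|\chi(n+1)-\chi(n)|^2\le4\ell .$$
Hence
$$\sum_j\|(H_0-E)\chi_ju\|^2\le2\ell^{-2}\|\chi\|_2^2+8\ell\le130\,\ell^{-2}\sum_j\|\chi_ju\|^2.$$
Some $\chi_ju$, translated and normalized, therefore satisfies (8).

Now let $\ell=q$ be good and put $z=E+i/q$. Since $1=\langle(H_y-\bar z)\psi,G_y\psi\rangle$, we get
$$(q/13)^2\le\|G_y\psi\|^2\le\sum_{a=0}^{q-1}\|G_y\delta_a\|^2=\sum_{a=0}^{q-1}\|G_{y+a\alpha}\delta_0\|^2 .$$
For any non-real $z$, the resolvent identity gives
$$\|G_{x'}\delta_0\|\le\big(1+2\lambda|x-x'|/\varepsilon\big)\|G_x\delta_0\|. \tag{9}$$
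By (3) and (9), the $a$-th term of the last sum is at most $Cq\int_{\Gamma_a}\|G_{y+x}\delta_0\|^2dx$. By (1), the whole sum is at most $Cq^2\operatorname{Im}F(z)$. Thus there is $\kappa>0$, depending only on $\lambda$, such that
$$\operatorname{Im}F(E+i/q)\ge\kappa\qquad(E\in\Sigma,\ q\text{ good}).$$

Integrate this over a compact interval $K\subset\Sigma$ and let $q\to\infty$. Stieltjes inversion gives $N(K)\ge\kappa|K|/\pi$. In particular $N(I)>0$.

For $E$ and $\varepsilon$ as in the statement, one of $[E-\varepsilon,E]$ and $[E,E+\varepsilon]$ lies in $\Sigma$. Call it $K$. Then $\operatorname{Im}F(E+i\varepsilon)\ge N(K)/(2\varepsilon)\ge\kappa/(2\pi)$. ∎

**Proposition 6.** *If $\lambda>1$ and $I\subset\Sigma$ is an open interval, then $\mu(I)=0$.*

*Proof.* Let $z=E+i\varepsilon$ with $E\in I$ and $\varepsilon>0$ small. Lemma 3, (1) and Lemma 5 give
$$\varepsilon\|w\|^2\le\frac{\varepsilon\|c\|^2}{|F|^2}=\frac{\operatorname{Im}F}{|F|^2}\le C,\qquad\|w\|\le C\,\|c|_S\| .$$
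Hence $\varepsilon\|w\|^2\le C\sqrt\varepsilon\,\|c|_S\|$. Since $\pi^{-1}\varepsilon\|w(E+i\varepsilon)\|^2$ is the Poisson integral of $\mu$,
$$\mu(I)\le C\liminf_{\varepsilon\downarrow0}\ \sqrt\varepsilon\int_I\|c|_S\|\,dE. \tag{10}$$

Let $q$ be good and $m=\lfloor q/20\rfloor$. By Lemma 2(d) and (2), the points of $S$ with $n\ge2q$ contribute at most $2\varepsilon^{-2}\lambda^{-m}$ to $\|c|_S\|$.

Fewer than $4q^2$ points of $S$ remain. By the spectral theorem, each $c(n,k)$ is the Cauchy transform of a complex measure of total variation at most $1$. So
$$\int_I|c(n,k)|\,dE\le\sup_{t\in\mathbb R}\int_I\frac{dE}{|t-E-i\varepsilon|}\le C\log\frac1\varepsilon .$$
Altogether,
$$\sqrt\varepsilon\int_I\|c|_S\|\,dE\le Cq^2\sqrt\varepsilon\,\log\frac1\varepsilon+C\varepsilon^{-3/2}\lambda^{-m}.$$
Take $\varepsilon=q^{-5}$ and let $q\to\infty$. Because $\lambda>1$, the right side tends to $0$. By (10), $\mu(I)=0$. ∎

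## 6. Proof of Theorem 1

By (4) we may assume $\lambda>1$. Suppose that $\Sigma$ contains a nonempty open interval $I$. Lemma 5 and Proposition 4 give $\mu(I)>0$, while Proposition 6 gives $\mu(I)=0$. So the nonempty compact set $\Sigma$ is nowhere dense.

An isolated point $E$ of $\Sigma$ would be an eigenvalue of $H_0$, say with eigenvector $u$. Choose $n_j\to\infty$ with $n_j\alpha\to0$ in $\mathbb T$. The translates $u_j=u(\cdot-n_j)$ tend weakly to $0$, and $(H_0-E)u_j\to0$. So $E$ lies in the essential spectrum and, being isolated, has infinite multiplicity. This is impossible for a second-order difference equation. Hence $\Sigma$ is a Cantor set. ∎

## Appendix. Puig's complement on open gaps

Nothing above depends on this appendix. The following theorem contains Puig's second result.

**Theorem A** ([AYZ] for $b\ne\pm2$; [BF] in general). *Let $\omega$ be irrational, $b\ne0$ and $k\in\mathbb Z\setminus\{0\}$. Then there is $E\notin\Sigma$ whose label $N((-\infty,E])$ equals the fractional part $\{k\omega\}$.*

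The measure $N$ is the spectral measure of $\mathcal H_\lambda$ at $\delta_{(0,0)}$, which $R$ fixes. So (4) preserves labels, and we may assume $\lambda\geq1$.

We use two standard consequences of the cyclicity of the averaged trace $\int A_x(0,0)\,dx$. First, off the spectrum, Jacobi's formula $\partial_\lambda L=\int2\cos x\;G_x(0,0)\,dx$ holds. Second, the label is constant along continuous paths $(\lambda,E)$ with $E\notin\Sigma_\lambda$, because nearby spectral projections are conjugate.

For real $E$ put
$$h_\lambda(E)=\int\log|E-t|\,dN(t)-\log\lambda=\inf_{\varepsilon>0}L(E+i\varepsilon)-\log\lambda .$$
This function is jointly upper semicontinuous. It is nonnegative by (2) and Lemma 2(a).

### Step 1: $h_\lambda=0$ on $\Sigma_\lambda$ for $\lambda\geq 1$

This is the formula of [BJ]. Suppose that $E\in\Sigma$ and $h=h_\lambda(E)>0$. Take a large good $q$, and put
$$m=\lfloor q/20\rfloor,\qquad\varepsilon=e^{-mh/3},\qquad z=E+i\varepsilon.$$
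Constants may now depend on $h$.

*The vector $c$ is concentrated in a square.* The supremum over $x$ of the norm of the $m$-step transfer matrix is submultiplicative in $m$. Up to signs and shifts of $x$, the entries of this matrix are $P_m$, $P_{m-1}$ and $P_{m-2}$. By Lemma 2(a), the supremum is therefore at least $e^{mL(z)}\ge e^{mh}$. So one of these three polynomials has sup norm at least $e^{mh}/2$. Lemma 2(d) and the symmetry $G_x(0,-n)=G_{-x}(0,n)$ give
$$\sum_{|n|\ge2q}|G_x(0,n)|^2\le C\varepsilon^2\qquad\text{for all }x. \tag{11}$$
The same argument applies at coupling $1/\lambda$ and energy $z/\lambda$, where the logarithmic potential equals $L(z)-\log\lambda\ge h$. By (4), this exchanges the two lattice directions. Hence the restriction $c'$ of $c$ to the square $(-2q,2q)^2$ satisfies $\|c-c'\|\le C\varepsilon$. By (5), $\|(\mathcal H_\lambda-E)c'\|\le C$.

*The vector $c$ is large.* Apply (8) with $\ell=\lceil1/\varepsilon\rceil$. By (11), each $G_y\delta_a$ is within $C\varepsilon$ of its restriction to $|n-a|<2q$. Therefore
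$$\frac1{13\varepsilon}\le\|G_y\psi\|\le2\sqrt q\,\max_x\|G_x\delta_0\|+C\varepsilon\sqrt\ell .$$
By (9), $\|G_x\delta_0\|^2\ge1/(Cq\varepsilon^2)$ on an arc of length $\varepsilon$. Thus $\|c\|^2\ge1/(Cq\varepsilon)$.

*There are too many states near $E$.* The unit vector $c'/\|c'\|$ is the transform of a family $\varphi_x$ supported in $|n|<2q$, and
$$\int\|(H_x-E)\varphi_x\|^2dx\le Cq\varepsilon.$$
Moreover, $\|\varphi_x\|^2$ is a trigonometric polynomial of degree at most $4q$ with mean $1$.

We use the trigonometric Remez inequality [BE, §5.1]: a real trigonometric polynomial of degree at most $d$, of modulus at most $1$ outside a set of length $s\le\pi/2$, has modulus at most $e^{4ds}$ everywhere. Applied to $\varepsilon^{-1/4}\|\varphi_x\|^2$, it shows that $\|\varphi_x\|^2>\varepsilon^{1/4}$ on a set of measure at least $1/C$. By Chebyshev's inequality, on at least half of this set we also have $\|(H_x-E)\varphi_x\|\le\varepsilon^{1/4}\|\varphi_x\|$.

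Let $\Pi_x$ be the spectral projection of $H_x$ onto $K=[E-2\varepsilon^{1/4},E+2\varepsilon^{1/4}]$. For the phases just found, $\sum_{|n|<2q}\Pi_x(n,n)\ge3/4$. Averaging over $x$ gives $N(K)\ge1/(Cq)$, and so
$$\int_K\big|\log|t-E|\big|\,dN(t)\ge1/C .$$
But $K$ shrinks to $\{E\}$ as $q\to\infty$, and $\log|t-E|$ is $N$-integrable. This is a contradiction.

### Step 2: each gap is open for large $\lambda$

This is the input that [BF] take from [HKS]. Put $s=1/\lambda$, so that $sH_x=V+s\Delta$, where $V(n)=2\cos(x+n\alpha)$ and $(\Delta u)(n)=u(n+1)+u(n-1)$. Fix $k\ge1$ and $\theta\in\{k\alpha/2,\ k\alpha/2+\pi\}$. Then $\sin\theta\neq0$.

Call a site $n$ *resonant* if $x+n\alpha$ is within $\delta$ of $\pm\theta$. Resonant sites come in pairs $\{n,n+k\}$ with phases $-\theta+y$ and $\theta+y$, where $|y|<\delta$. Fix $\delta$ so small that distinct pairs are more than $k$ apart and $\sin(\theta+y)$ stays away from $0$.

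For $E$ near $2\cos\theta$, the function $|V-E|$ is bounded below on the non-resonant sites. So for small $s$, the operator $V+s\Delta-E$ is invertible if its Schur complement on the resonant sites is.

By the Neumann series, this complement is $V-E$ plus a sum over nearest-neighbour paths with resonant endpoints and non-resonant interior. A path of $j$ steps has weight $s^j\prod(E-V(n))^{-1}$, with the product taken over its interior. Paths of more than $k$ steps contribute $O(s^{k+1})$ in operator norm. What remains is a direct sum, over the pairs, of blocks
$$\begin{pmatrix}d(-y)&\beta(y)\\ \beta(y)&d(y)\end{pmatrix}.$$
The form of the diagonal follows by reflecting the pair. The entry $\beta$ comes from the single straight path, so $|\beta|\asymp s^k$. Also $d(y)=2\cos(\theta+y)-E+O(s^2)$, in the $C^1$ sense in $(y,E)$.

By the implicit function theorem there is a continuous $E(s)$, with $E(0)=2\cos\theta$, for which $d(0)=0$. For this energy, $d(y)$ and $d(-y)$ have opposite signs and size $\asymp|y|$. Each block then has entries $O(|y|+s^k)$ and determinant of modulus $\asymp y^2+s^{2k}$. Its inverse is therefore $O(s^{-k})$, and the $O(s^{k+1})$ remainder does not affect invertibility. Thus $\lambda E(s)\notin\Sigma_\lambda$ for all small $s>0$.

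The label of this energy is constant in $s$. Letting $s\to0$ shows that it equals the normalized measure of $\{x:\cos x\le\cos\theta\}$. The two choices of $\theta$ give the labels $\{k\omega\}$ and $\{-k\omega\}$.

### Step 3: continuation to $\lambda=1$, following [BF]

In a gap, $\partial_Eh=-F$ and $F'>0$, so $h$ is strictly concave. By Step 1, in a bounded gap $h$ has a positive interior maximum, at which $F=0$. By the implicit function theorem this zero continues locally to a smooth curve $E_\lambda$.

Along the curve, Jacobi's formula and (5) at the origin give
$$\lambda\frac d{d\lambda}h_\lambda(E_\lambda)=2\lambda c(0,1)-1=-2c(1,0),$$
where we used $c(-1,0)=c(1,0)$. By Lemma 3,
$$c(1,0)=-F(z)\int\frac{d\mu(t)}{t-z}.$$
Letting $z\to E_\lambda$ vertically gives $c(1,0)=F'(E_\lambda)\,\mu(\{E_\lambda\})\ge0$. So the height $h_\lambda(E_\lambda)$ does not decrease as $\lambda$ decreases.

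Start from a gap given by Step 2 at an arbitrarily large $\lambda_0$, and continue the curve to a maximal interval $(\lambda_*,\lambda_0]$. Suppose that $\lambda_*\ge1$, and let $E_*$ be a limit point of $E_\lambda$ as $\lambda\downarrow\lambda_*$. Upper semicontinuity gives $h_{\lambda_*}(E_*)>0$, so $E_*\notin\Sigma_{\lambda_*}$ by Step 1. By continuity $F=0$ there, and the implicit function theorem extends the curve past $\lambda_*$. This contradicts maximality.

The curve therefore exists on all of $[1,\lambda_0]$, and its label is constant. This proves Theorem A. ∎
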